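\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\sech}{\operatorname{sech}}

\title{\bf Sharp Bounds on Overdispersion in Logistic-Normal-Binomial Mixtures for Clustered Ordinal Responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Logistic-Normal-Binomial distribution has no closed-form mean or intracluster correlation. Kang and Kottas (2024), who use it as the kernel of a nonparametric mixture for developmental toxicity data, describe both through a second-order Taylor approximation. We replace that approximation with sharp inequalities that hold for every location $\theta$ and every variance $\sigma^2$. In particular, the correlation decreases in $|\theta|$, whereas the pairwise odds ratio increases in $|\theta|$ and lies strictly between $1+\sigma^2$ and $e^{\sigma^2}$. We also give $n$-term formulas for the mean and the correlation whose relative error is $O(n(3+\sqrt8)^{-n})$, uniformly over the parameter space. For mixtures with an arbitrary mixing distribution, we determine exactly which means and correlations can occur at the stages of the continuation-ratio model. We further obtain lower bounds for each response category and for the count distribution at every litter size.
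\end{abstract}

\noindent{\it Keywords:} Continuation-ratio logits; Intracluster correlation; Logistic-normal integral; Overdispersion; Pairwise odds ratio.

\section{Introduction}

\subsection{Background}

A developmental toxicity experiment classifies each implant of a pregnant animal as non-viable, malformed, or normal. Littermates resemble one another, so the category counts vary more than a multinomial model allows. \citet{KK} model these counts with a nonparametric mixture whose kernel is a product of Logistic-Normal-Binomial (LNB) distributions, one for each stage of the continuation-ratio factorization.

Let $\varphi(x)=e^x/(1+e^x)$. Under the LNB distribution, a count $Y$ is the sum of indicators $\tilde Y_1,\ldots,\tilde Y_m$ that are i.i.d.\ $Bern(\varphi(\psi))$ given $\psi\sim N(\theta,\sigma^2)$. Write $\mu=\E(\tilde Y_1)$ and $\rho=\Corr(\tilde Y_1,\tilde Y_2)$. With $t=2\varphi(\theta)-1$, Proposition 1 of \citet{KK} approximates these quantities by
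\begin{equation}\label{eq:taylor}
\mu_T=\varphi(\theta)+\frac{\sigma^2}{2}\varphi''(\theta),\qquad
\rho_T=\sigma^2\varphi'(\theta)\,\frac{4-\sigma^2t^2}{4+\sigma^2t^2\{2-\sigma^2\varphi'(\theta)\}}.
\end{equation}
From it they derive the rule $\rho\approx\sigma^2/4$, which sets their prior for $\sigma^2$. The approximation comes without an error bound, and $\rho_T$ is negative for large $|\theta|$ once $\sigma^2>4$. For the mixture model, they show that the correlations are positive, but do not quantify them.

\subsection{Objectives and Outline}

We seek statements about $\mu$ and $\rho$ that need no restriction on $(\theta,\sigma^2)$, have optimal constants, and extend to the mixture model.

Earlier statistical work treats these quantities by approximation or by quadrature. \citet{ZLA} approximate $\mu$ by an attenuated logistic curve, and \citet{NKH} identify $1-\rho$ as the local attenuation factor. \citet{RE} compute correlations and odds ratios numerically.

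A second line of work evaluates the logistic-normal integral accurately. \citet{P13,P26} and \citet{HS} use its connection with the Mordell integral. \citet{HAR} approximate the moments by sums of exponentials and normal distribution functions, with coefficients partly obtained by Chebyshev interpolation. \citet{Li}, extending \citet{MS}, certifies minimax absolute errors for the mean, and uses exponential tilting to control its relative error across $\theta$. These methods target raw moments. The numerator of $\rho$ is a difference of raw moments that vanishes as $\sigma^2\to0$ and as $|\theta|\to\infty$, so absolute error bounds do not control $\rho$ in relative terms. To our knowledge, this literature contains neither the sharp ranges obtained below nor a relative error bound for $\rho$ that is uniform in both parameters.

Our proofs draw on several known ideas. Lemma~\ref{lem:K} is a mirror image of the one-site GHS inequality of \citet{EMN}, and we prove it with a sign-change argument for skewness of the kind used by \citet{Mac}. The comparison of a mixture with a single kernel is in the spirit of \citet{Shaked}. The variance lower bounds follow the method of \citet{Cac}. The polynomial in Section~\ref{sec:closed} adapts the series acceleration of \citet{CRZ}.

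Section~\ref{sec:cont} treats the LNB distribution and contains the main result, Proposition~\ref{prop:main}. Section~\ref{sec:disc} turns to mixtures. Section~\ref{sec:ill} applies the bounds to the priors of \citet{KK}, and Section~\ref{sec:sum} states what remains open. All proofs are in the Supporting Information.

\section{Continuous Mixture Models}\label{sec:cont}

\subsection{Sharp Bounds for the Logistic-Normal-Binomial}

Consider two indicators that are i.i.d.\ $Bern(P)$ given a random $P\in(0,1)$, and put $\mu=\E P$ and $\nu=\E\{P(1-P)\}$. Their correlation and their pairwise odds ratio are
\begin{equation}\label{eq:defs}
\rho=\frac{\Var P}{\mu(1-\mu)}=1-\frac{\nu}{\mu(1-\mu)},\qquad
\Omega=\frac{\E(P^2)\,\E\{(1-P)^2\}}{\nu^2}=1+\frac{\Var P}{\nu^2}.
\end{equation}
Hence $\rho/(1-\rho)^2=(\Omega-1)\mu(1-\mu)$, that is,
\begin{equation}\label{eq:h}
\rho=h\big((\Omega-1)\mu(1-\mu)\big),\qquad h(z)=\frac{\sqrt{1+4z}-1}{\sqrt{1+4z}+1},
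\end{equation}
where $h$ increases from $0$ to $1$ on $[0,\infty)$. For the LNB distribution $P=\varphi(\psi)$. The values of $\rho$ and $\Omega$ at $\theta=0$ are
\[
\rho_0=\E\tanh^2(\sigma Z/2),\qquad \Omega_0=\Big(\frac{1+\rho_0}{1-\rho_0}\Big)^2,\qquad Z\sim N(0,1).
\]

\begin{proposition}\label{prop:main}
Fix any $\sigma^2>0$. Define $a(\theta)$ and $b(\theta)$ by
\[
\mu=\varphi(\theta)+a(\theta)\,\varphi''(\theta),\qquad \rho=b(\theta)\,\varphi'(\theta),
\]
with $a(0)$ defined by continuity.
\begin{enumerate}
\item[(i)] The functions $a$, $b$ and $\Omega$ are even and strictly increasing in $|\theta|$. Their ranges are exactly
\[
a\in\big[2\rho_0,\ e^{\sigma^2/2}-1\big),\qquad
b\in\big[4\rho_0,\ e^{\sigma^2/2}(e^{\sigma^2}-1)\big),\qquad
\Omega\in\big[\Omega_0,\ e^{\sigma^2}\big).
\]
The correlation $\rho$ is even and strictly decreasing in $|\theta|$, with range $(0,\rho_0]$.
\item[(ii)] We have $1+\sigma^2<\Omega_0<1+\frac{\pi}{2}\sigma^2$, and neither coefficient of $\sigma^2$ can be improved. Moreover,
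\[
h(\sigma^2/4)<\rho_0<1-(1+\sigma^2/2)^{-1/2}<\sigma^2/4.
\]
\item[(iii)] For every $\theta$, we have $1+\sigma^2<\Omega<e^{\sigma^2}$ and
\begin{equation}\label{eq:sandwich}
h\big(\sigma^2\mu(1-\mu)\big)<\rho<h\big((e^{\sigma^2}-1)\mu(1-\mu)\big).
\end{equation}
\end{enumerate}
\end{proposition}

The first formula in (\ref{eq:taylor}) amounts to replacing $a(\theta)$ by $\sigma^2/2$, so part (i) gives the exact range of the error in that coefficient. Part (ii) shows that $\sigma^2/4$ overstates the kernel correlation at every parameter value. We can also determine the exact accuracy of $\rho_T$.

\begin{corollary}\label{cor:taylor}
For $0<\sigma^2\le4$, the ratio $\rho_T/\rho$ is strictly decreasing in $|\theta|$, with range
\[
\left(\frac{\sigma^2(4-\sigma^2)}{(4+2\sigma^2)\,e^{\sigma^2/2}\,(e^{\sigma^2}-1)},\ \ \frac{\sigma^2}{4\rho_0}\right].
\]
\end{corollary}

The lower endpoint is $1-7\sigma^2/4+O(\sigma^4)$. For rare outcomes, the relative error of $\rho_T$ is therefore of first order in $\sigma^2$.

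\subsection{Formulas with Uniform Relative Accuracy}\label{sec:closed}

The ranges in Proposition~\ref{prop:main} cannot be narrowed, but they are wide for large $\sigma^2$. We next give replacements for (\ref{eq:taylor}) whose guaranteed accuracy does not depend on the parameters.

Let $n\ge2$, let $T_n$ be the Chebyshev polynomial of the first kind, and set
\[
Q_n(u)=\{1+\beta_n(1+u)\}\frac{T_n(1-2u)}{T_n(3)},\qquad \beta_n=\frac{2T_n'(3)}{T_n(3)}.
\]
Since $Q_n(-1)=1$ and $Q_n'(-1)=0$, we can define constants $c_k$ and $d_k$ by
\[
\frac{1-Q_n(u)}{(1+u)^2}=\sum_{k=1}^n c_ku^{k-1},\qquad d_k=\frac{c_k/k}{2\sum_{l=1}^n c_l/l}.
\]
Let $\Phi$ be the standard normal distribution function, and put
\[
L_k^{\pm}=e^{\mp k\theta+k^2\sigma^2/2}\,\Phi(\pm\theta/\sigma-k\sigma),\qquad L_k=L_k^++L_k^-.
\]
The approximations are
\begin{equation}\label{eq:hats}
\begin{gathered}
\hat\mu=\Phi(\theta/\sigma)+\sum_{k=1}^n d_k(L_k^--L_k^+),\qquad
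\hat\nu=\sum_{k=1}^n d_kL_k-\sum_{k,l=1}^n d_kd_lL_{k+l},\\
\hat\rho=1-\frac{\hat\nu}{\hat\mu(1-\hat\mu)}.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:closed}
Let $\epsilon_n=(1+\sqrt2\,n)/T_n(3)$ and $\Lambda_n=(1+\epsilon_n)/(1-\epsilon_n)$. For all $\theta\in\mathbb R$ and $\sigma^2>0$,
\[
\frac{\hat\mu}{\mu},\ \frac{1-\hat\mu}{1-\mu}\in[\Lambda_n^{-1},\Lambda_n],\qquad
\frac{\hat\rho}{\rho},\ \frac{1-\hat\rho}{1-\rho}\in[\Lambda_n^{-2},\Lambda_n^2].
\]
The same bounds hold for any mixture of LNB distributions, with $\hat\mu$ and $\hat\nu$ averaged over the mixing distribution. Conversely, for any other choice of $d_1,\ldots,d_n$ in (\ref{eq:hats}), $\sup_{\theta,\sigma^2}|\hat\mu/\mu-1|\ge1/T_n(3)$.
\end{proposition}

Since $T_n(3)>(3+\sqrt8)^n/2$, the error decays geometrically, and the base is optimal for formulas of this form. In exact arithmetic, the relative error in $\rho$ is below $5\%$ for $n=4$, below $0.2\%$ for $n=6$, and below $3\times10^{-6}$ for $n=10$.

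\section{Discrete Mixture Models}\label{sec:disc}

\subsection{Attainable Correlations at Each Stage}

Fix a dose and allow $C\ge2$ ordered categories. Let $(\theta_1,\ldots,\theta_{C-1})\sim G$ and $\psi_j=\theta_j+\sigma_jZ_j$, where $\sigma_j>0$ and the $Z_j$ are independent standard normal variables, independent of the $\theta_j$. Given the $\psi_j$, implants fall independently into the categories with probabilities
\[
P_j=\varphi(\psi_j)\prod_{k<j}\{1-\varphi(\psi_k)\}\quad(j<C),\qquad P_C=\prod_{k<C}\{1-\varphi(\psi_k)\}.
\]
For $C=3$ and $G=G_{\mathbf x}$, this is the implant-level form of the ``Gen-LNB'' and ``CW-LNB'' models \citep[Proposition 3]{KK}. We place no assumption on $G$, so the inequalities below hold for every prior or posterior realization.

An implant \emph{reaches stage $j$} if its category is at least $j$. For $j<C$, let $\mu_j$ and $\rho_j$ be the mean and correlation of the category-$j$ indicators of two implants, given that both reach stage $j$. Thus $\rho_1$ refers to embryolethality, and $\rho_2$ to malformation in a pair of live pups. Let $\rho^*(\mu,\sigma^2)$ be the correlation of the single LNB kernel that has mean $\mu$ and overdispersion parameter $\sigma^2$. It satisfies (\ref{eq:sandwich}).

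\begin{proposition}\label{prop:region}
Fix $\sigma_1^2,\ldots,\sigma_{C-1}^2$. As $G$ varies, the set of values of $(\mu_j,\rho_j)_{j<C}$ is exactly
\[
\big\{\,0<\mu_j<1,\quad \rho^*(\mu_j,\sigma_j^2)\le\rho_j<1,\quad j=1,\ldots,C-1\,\big\}.
\]
Every point is attained by a $G$ with at most $2^{C-1}$ atoms. Equality $\rho_j=\rho^*(\mu_j,\sigma_j^2)$ holds if and only if $\theta_j$ is degenerate under $G$.

Given $(\mu_j,\rho_j)\in(0,1)^2$ with associated odds ratio $\Omega$, the compatible values of $\sigma_j^2$ form an interval $(0,\bar\sigma^2]$, where $\log\Omega<\bar\sigma^2<\Omega-1$.
\end{proposition}

The overdispersed kernel thus imposes a floor on each stage correlation, and the floors are the only restriction on these means and correlations.

\subsection{Categories and Litter Counts}

\citet{KK} report the unconditional correlation of each category, which for $j\ge2$ combines several stages. Let $p_j=\E P_j$, let $\tilde Y_{qj}$ indicate that implant $q$ is in category $j$, and let $O_j$ be the odds ratio (\ref{eq:defs}) for $P=P_j$. Put
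\[
J=\min(j,C-1),\qquad H_j=\Big(\sum_{k\le J}\sigma_k^{-2}\Big)^{-1},\qquad v=\max_{k\le J}\sigma_k^2.
\]

\begin{proposition}\label{prop:cat}
For every $G$ and every $j\le C$, we have $O_j>1+H_j$, or equivalently
\[
\Corr(\tilde Y_{1j},\tilde Y_{2j})>h\big(H_j\,p_j(1-p_j)\big).
\]
The infimum $O_j^*$ of $O_j$ over all $G$ equals its infimum over point masses, and
\[
1\le\frac{O_j^*-1}{H_j}\le\min\Big\{\frac{e^v-1}{v},\ \frac{\pi J}{2}\Big\}.
\]
\end{proposition}

The coefficient of $H_j$ is therefore best possible, as $v\to0$ shows. With three categories, $H_j$ is within a factor $\pi$ of $O_j^*-1$ for all variances.

The same mechanism constrains the whole count distribution. For a count $Y$ out of $m$ with $f_k=\Pr(Y=k)$, define
\[
\Omega_{m,k}=\frac{(k+1)(m-k+1)}{k(m-k)}\,\frac{f_{k+1}f_{k-1}}{f_k^2},\qquad 1\le k\le m-1.
\]
This ratio equals $1$ for a Binomial count, and $\Omega_{2,1}=\Omega$.

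\begin{proposition}\label{prop:count}
Let $m\ge2$ and $\gamma=(m-2)\sigma^2/4$. Under the LNB distribution, $\Omega_{m,k}$ is a strictly increasing function of $|\theta-\sigma^2(m/2-k)|$ with range $[\Omega_m^*,e^{\sigma^2})$. The minimum does not depend on $k$, and
\[
\Omega_m^*>\Big\{\sqrt{(1+\gamma)^2+\sigma^2}-\gamma\Big\}^2.
\]
Under any mixture over $\theta$, $\Omega_{m,k}\ge\Omega_m^*$. This applies to the count at stage $j$ given the earlier counts, with $\sigma^2=\sigma_j^2$ and with $m$ the number of implants that reach stage $j$.
\end{proposition}

\section{Illustration for Prior Specification}\label{sec:ill}

\citet{KK} use priors for $\sigma^2$ with mean $0.6$ for the ethylene glycol data, and with mean $4/3$ in their second simulation. Table~\ref{tab} evaluates Proposition~\ref{prop:main} and Corollary~\ref{cor:taylor} at these two values.

\begin{table}[h]\centering
\caption{\small Enclosures for the kernel correlation, rounded outward, and the limit of $\rho_T/\rho$ as $|\theta|\to\infty$.}\label{tab}
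\begin{tabular}{ccccc}
\hline\hline
$\sigma^2$ & $\sigma^2/4$ & $\rho$ at $\mu=0.5$ & $\rho$ at $\mu=0.05$ & $\lim\rho_T/\rho$\\
\hline
$0.6$ & $0.150$ & $(0.116,\,0.123)$ & $(0.026,\,0.037)$ & $0.354$\\
$4/3$ & $0.333$ & $(0.208,\,0.226)$ & $(0.056,\,0.107)$ & $0.098$\\
\hline\hline
\end{tabular}
\end{table}

At $\sigma^2=0.6$ and a risk of $5\%$, the rule $\sigma^2/4$ overstates the kernel correlation by a factor of more than four. A guess for the pairwise odds ratio $\Omega$ gives a calibration that does not depend on the risk. If the kernel alone is to produce $\Omega$, then $\sigma^2$ must lie between $\log\Omega$ and $\Omega-1$. If mixing also contributes, the upper limit still applies.

\section{Summary and Remarks}\label{sec:sum}

We have replaced the Taylor approximation for the LNB distribution by exact ranges, and by formulas with uniform relative accuracy. For the mixture model we have found the exact set of stagewise means and correlations.

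One question is only partly answered. For categories $j\ge2$, Proposition~\ref{prop:cat} bounds the unconditional correlation from below and reduces the smallest odds ratio to a single kernel. It does not give the smallest correlation at a prescribed $p_j$, and we do not know whether a point mass always attains that minimum when $C=3$.

\begin{thebibliography}{99}\small
\bibitem[Cacoullos(1982)]{Cac} Cacoullos, T. (1982). On upper and lower bounds for the variance of a function of a random variable. \emph{Annals of Probability} 10, 799--809.
\bibitem[Cohen et al.(2000)]{CRZ} Cohen, H., Rodriguez Villegas, F., and Zagier, D. (2000). Convergence acceleration of alternating series. \emph{Experimental Mathematics} 9, 3--12.
\bibitem[Ellis et al.(1976)]{EMN} Ellis, R. S., Monroe, J. L., and Newman, C. M. (1976). The GHS and other correlation inequalities for a class of even ferromagnets. \emph{Communications in Mathematical Physics} 46, 167--182.
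\bibitem[Holmes et al.(2026)]{HAR} Holmes, J. B., Arps, N., and Reale, M. (2026). Inferential applications of the moments of the logit-normal distribution. arXiv:2606.23998.
\bibitem[Holmes and Schofield(2022)]{HS} Holmes, J. B. and Schofield, M. R. (2022). Moments of the logit-normal distribution. \emph{Communications in Statistics -- Theory and Methods} 51, 610--623.
\bibitem[Kang and Kottas(2024)]{KK} Kang, J. and Kottas, A. (2024). Bayesian nonparametric risk assessment in developmental toxicity studies with ordinal responses. arXiv:2408.11803.
\bibitem[Li(2026)]{Li} Li, R. (2026). Certified minimax normal-scale mixtures for the logistic-normal integral. arXiv:2611.32270.
\bibitem[MacGillivray(1981)]{Mac} MacGillivray, H. L. (1981). The mean, median, mode inequality and skewness for a class of densities. \emph{Australian Journal of Statistics} 23, 247--250.
\bibitem[Monahan and Stefanski(1992)]{MS} Monahan, J. F. and Stefanski, L. A. (1992). Normal scale mixture approximations to $F^*(z)$ and computation of the logistic-normal integral. In \emph{Handbook of the Logistic Distribution}. Marcel Dekker.
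\bibitem[Neuhaus et al.(1991)]{NKH} Neuhaus, J. M., Kalbfleisch, J. D., and Hauck, W. W. (1991). A comparison of cluster-specific and population-averaged approaches for analyzing correlated binary data. \emph{International Statistical Review} 59, 25--35.
\bibitem[Pirjol(2013)]{P13} Pirjol, D. (2013). The logistic-normal integral and its generalizations. \emph{Journal of Computational and Applied Mathematics} 237, 460--469.
\bibitem[Pirjol(2026)]{P26} Pirjol, D. (2026). The logistic-normal integral and the moments of the logistic-normal distribution. arXiv:2607.07889.
\bibitem[Rodr\'iguez and Elo(2003)]{RE} Rodr\'iguez, G. and Elo, I. (2003). Intra-class correlation in random-effects models for binary data. \emph{Stata Journal} 3, 32--46.
\bibitem[Shaked(1980)]{Shaked} Shaked, M. (1980). On mixtures from exponential families. \emph{Journal of the Royal Statistical Society, Series B} 42, 192--198.
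\bibitem[Zeger et al.(1988)]{ZLA} Zeger, S. L., Liang, K.-Y., and Albert, P. S. (1988). Models for longitudinal data: a generalized estimating equation approach. \emph{Biometrics} 44, 1049--1060.
\end{thebibliography}

\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\begin{center}{\bf\Large Supporting Information}\end{center}

\section{Proofs}

Throughout, $s=\sigma^2$ and $s_k=\sigma_k^2$. Gaussian tails justify all differentiations under the integral sign and all integrations by parts.

\subsection{Two Lemmas}

For an integer $m\ge0$, let
\[
V_m(x)=\frac{x^2}{2s}+m\log\cosh(x/2),\qquad K_m(\tau)=\log\int e^{\tau x-V_m(x)}\,dx.
\]
The function $K_m$ is even and strictly convex.

\begin{lemma}\label{lem:K}
If $m\ge1$, then $K_m'''(\tau)>0$ for $\tau>0$. Consequently, $K_m''(\tau+u)>K_m''(\tau-u)$ for all $\tau,u>0$.
\end{lemma}

\begin{proof}
Let $f$ be the density proportional to $e^{\tau x-V_m(x)}$. Its mean is $x_0=K_m'(\tau)>0$, and its third central moment is $K_m'''(\tau)$. For $y\ge0$, put
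\[
D(y)=\log f(x_0+y)-\log f(x_0-y),\qquad \Delta(y)=f(x_0+y)-f(x_0-y).
\]
The function $V_m''(x)=1/s+(m/4)\sech^2(x/2)$ is even and strictly decreasing in $|x|$. For $y>0$ we have $|x_0-y|<x_0+y$, so
\[
D''(y)=V_m''(x_0-y)-V_m''(x_0+y)>0.
\]
Since $D(0)=0$, the ratio $D(y)/y$ is strictly increasing. Now $\Delta$ has the sign of $D$, and $\int_0^\infty y\Delta(y)\,dy=0$. Hence there is $y_0>0$ such that $\Delta<0$ on $(0,y_0)$ and $\Delta>0$ on $(y_0,\infty)$. Therefore
\[
K_m'''(\tau)=\int_0^\infty y^3\Delta(y)\,dy=\int_0^\infty y(y^2-y_0^2)\Delta(y)\,dy>0.
\]
The second claim follows because $K_m''$ is even and $|\tau-u|<\tau+u$.
\end{proof}

Let $S_{m,k}=\E[\varphi(\psi)^k\{1-\varphi(\psi)\}^{m-k}]$ for $\psi\sim N(\theta,s)$, so that $f_k=\binom mk S_{m,k}$. The integrand equals $e^{(k-m/2)\psi}\{2\cosh(\psi/2)\}^{-m}$, which gives
\begin{equation}\label{eq:tilt}
S_{m,k}=\frac{e^{-\theta^2/(2s)}}{2^m\sqrt{2\pi s}}\,\exp K_m(\theta/s+k-m/2).
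\end{equation}
The integrand also equals $e^{k\psi}(1+e^\psi)^{-m}$. By dominated convergence,
\begin{equation}\label{eq:tail}
S_{m,k}\sim e^{k\theta+k^2s/2}\qquad(\theta\to-\infty).
\end{equation}

\begin{lemma}\label{lem:local}
Let $1\le k\le m-1$ and $\tau=\theta/s+k-m/2$. Under the LNB distribution, $\Omega_{m,k}$ is an even function of $\tau$ that does not otherwise depend on $k$. It is strictly increasing in $|\tau|$ and tends to $e^s$ as $|\tau|\to\infty$.
\end{lemma}

\begin{proof}
We have $\Omega_{m,k}=S_{m,k+1}S_{m,k-1}/S_{m,k}^2$. By (\ref{eq:tilt}),
\[
\log\Omega_{m,k}=K_m(\tau+1)+K_m(\tau-1)-2K_m(\tau).
\]
This is even in $\tau$. Its derivative is $\int_0^1\{K_m''(\tau+u)-K_m''(\tau-u)\}\,du$, which is positive for $\tau>0$ by Lemma~\ref{lem:K}. The limit follows from (\ref{eq:tail}) and evenness.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\begin{proof}
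\emph{Part (i).} Replacing $\theta$ by $-\theta$ exchanges successes and failures, so all four functions are even. They are also continuous. It suffices to establish monotonicity on $\theta>0$ and to find the values at $0$ and at infinity. The claim for $\Omega$ is Lemma~\ref{lem:local} with $m=2$ and $k=1$.

For $\rho$, the identity $\varphi'=\varphi(1-\varphi)$ gives $\partial\mu/\partial\theta=\nu$. By (\ref{eq:defs}),
\begin{equation}\label{eq:slope}
\frac{\partial}{\partial\theta}\logit\mu=1-\rho.
\end{equation}
By (\ref{eq:tilt}), $\logit\mu=K_1(\theta/s+1/2)-K_1(\theta/s-1/2)$. Hence, for $\theta>0$,
\[
-\frac{\partial\rho}{\partial\theta}=s^{-2}\{K_1''(\theta/s+1/2)-K_1''(\theta/s-1/2)\}>0
\]
by Lemma~\ref{lem:K}. As $\theta\to-\infty$, (\ref{eq:tail}) gives $\mu\sim e^{\theta+s/2}$ and $\Var\,\varphi(\psi)\sim e^{2\theta+s}(e^s-1)$. Thus
\begin{equation}\label{eq:rhotail}
\rho\sim e^{\theta}e^{s/2}(e^s-1)\to0.
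\end{equation}

For $b$, use (\ref{eq:defs}) to write
\[
b=(\Omega-1)\cdot(1-\rho)^2\cdot\frac{\mu(1-\mu)}{\varphi'(\theta)}.
\]
The first two factors are positive and strictly increasing on $\theta>0$. By (\ref{eq:slope}), $0<\logit\mu<\theta$ there, so $1/2<\mu<\varphi(\theta)$. The logarithmic derivative of the third factor is therefore
\[
\{2\varphi(\theta)-1\}-(2\mu-1)(1-\rho)>0.
\]
Finally, $b(0)=4\rho_0$, and the limit of $b$ follows from (\ref{eq:rhotail}) and $\varphi'(\theta)\sim e^\theta$.

For $a$, let $U=\tanh(\sigma Z/2)$ and recall that $t=\tanh(\theta/2)$. Then $2\varphi(\psi)-1=(t+U)/(1+tU)$. Averaging over the sign of $U$ gives
\[
2\mu-1=t\,\E\frac{1-U^2}{1-t^2U^2},\qquad\text{so}\qquad
\mu-\varphi(\theta)=-\frac{t(1-t^2)}2\,\E\frac{U^2}{1-t^2U^2}.
\]
Since $\varphi''(\theta)=-t(1-t^2)/4$, we obtain $a=2\E\{U^2/(1-t^2U^2)\}$. This is strictly increasing in $t^2$ and equals $2\rho_0$ at $t=0$. As $t^2\to1$, it tends by monotone convergence to $2\E\sinh^2(\sigma Z/2)=e^{s/2}-1$.

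\emph{Part (ii).} Gaussian integration by parts gives $\E(ZU)=\sigma(1-\rho_0)/2$. Hence
\[
\frac{\Omega_0-1}{s}=\frac{4\rho_0}{s(1-\rho_0)^2}=\frac{\E U^2}{\{\E(ZU)\}^2}.
\]
This exceeds $1$ by the Cauchy--Schwarz inequality, since $U$ is not proportional to $Z$.

For the upper bound, put $W=|Z|$ and $g=|U|=\tanh(\sigma W/2)$. As functions of $W$, $g$ is strictly increasing and $g/W$ is strictly decreasing. The variable $W/\E W-g/\E g$ therefore has mean zero and changes sign once, from negative to positive. Its covariance with $g$ is then positive, which means that
\[
\E(gW)/\E W>\E g^2/\E g.
\]
Also $\E(gW)\ge\E g\,\E W$, since $g$ increases with $W$. Multiplying the two inequalities gives $\{\E(gW)\}^2>(\E W)^2\,\E g^2=(2/\pi)\E g^2$, which is the upper bound.

As $\sigma\to0$, $2U/\sigma\to Z$ in $L^2$, and as $\sigma\to\infty$, $U\to\operatorname{sign}Z$ in $L^2$. So $(\Omega_0-1)/s$ has limits $1$ and $\pi/2$, and both coefficients are optimal.

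The lower bound on $\rho_0$ is (\ref{eq:h}) at $\mu=1/2$. Since $\cosh x<e^{x^2/2}$ for $x\ne0$,
\[
1-\rho_0=\E\sech^2(\sigma Z/2)>\E e^{-sZ^2/4}=(1+s/2)^{-1/2}>1-s/4.
\]

\emph{Part (iii).} Combine (i), (ii) and (\ref{eq:h}).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:taylor}}

\begin{proof}
Since $\varphi'(\theta)=(1-t^2)/4$,
\[
\frac{\rho_T}{\rho}=\frac{s(4-st^2)}{4+st^2(2-s/4+st^2/4)}\cdot\frac1{b(\theta)}.
\]
For $s\le4$ and $t^2\in[0,1)$, both factors are positive and strictly decreasing in $|\theta|$. The endpoints are the value at $t=0$ and the limit as $t^2\to1$, which Proposition~\ref{prop:main}(i) provides.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:closed}}

\begin{proof}
From $T_n(\cosh\xi)=\cosh n\xi$ we get $0<\beta_n<2n/\sqrt8$. Hence $|Q_n|\le\epsilon_n<1$ on $[0,1]$. With $u=e^{-|x|}$ we have $\varphi'(x)=u/(1+u)^2$, so
\[
\sum_{k=1}^n c_ke^{-k|x|}=\varphi'(x)\{1-Q_n(u)\}>0.
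\]
The integral of this function is $A=2\sum_k c_k/k$. After division by $A$ it is a probability density, with distribution function
\begin{equation}\label{eq:F}
F(x)=\sum_k d_ke^{kx}\quad(x\le0),\qquad F(x)=1-\sum_k d_ke^{-kx}\quad(x>0).
\end{equation}
Completing the square gives $L_k^\pm=\E(e^{-k|\psi|};\,\pm\psi>0)$. Therefore $\hat\mu=\E F(\psi)$ and $\hat\nu=\E[F(\psi)\{1-F(\psi)\}]$. By (\ref{eq:defs}), $\hat\rho=\Var F(\psi)/\{\hat\mu(1-\hat\mu)\}$.

Put $\lambda_\pm=(1\pm\epsilon_n)/A$. Then $\lambda_-\varphi'\le F'\le\lambda_+\varphi'$, and integrating gives
\begin{equation}\label{eq:incr}
\lambda_-\le\frac{F(y)-F(x)}{\varphi(y)-\varphi(x)}\le\lambda_+\qquad(-\infty\le x<y\le\infty).
\end{equation}
Taking both endpoints infinite shows that $\lambda_-\le1\le\lambda_+$. Since $\lambda_+/\lambda_-=\Lambda_n$, it follows that $[\lambda_-,\lambda_+]\subset[\Lambda_n^{-1},\Lambda_n]$.

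Taking one endpoint infinite shows that $F/\varphi$ and $(1-F)/(1-\varphi)$ lie in $[\lambda_-,\lambda_+]$. This proves the bounds for $\hat\mu$ and $1-\hat\mu$. It also shows that $\hat\nu/\nu$ and $\hat\mu(1-\hat\mu)/\{\mu(1-\mu)\}$ lie in $[\lambda_-^2,\lambda_+^2]$.

If $\psi'$ is an independent copy of $\psi$, then $2\Var F(\psi)=\E\{F(\psi)-F(\psi')\}^2$, and likewise for $\varphi$. By (\ref{eq:incr}), $\Var F(\psi)/\Var\,\varphi(\psi)$ also lies in $[\lambda_-^2,\lambda_+^2]$. Taking quotients gives the bounds for $\hat\rho$ and $1-\hat\rho$. These comparisons hold for any nondegenerate law of $\psi$, so they cover mixtures.

For the converse, let the $d_k$ be arbitrary and define $F$ by (\ref{eq:F}). Fix $\theta<0$, put $u=e^\theta$, and let $\sigma\to0$. Then
\[
1-\hat\mu/\mu\ \to\ 1-F(\theta)/\varphi(\theta)=1-(1+u)\sum_k d_ku^{k-1}=:Q(u).
\]
The polynomial $Q$ has degree at most $n$, and $Q(-1)=1$. Chebyshev's extremal inequality for such polynomials, $|Q(-1)|\le T_n(3)\max_{[0,1]}|Q|$, completes the proof.
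\end{proof}

\subsection{Proof of Proposition~\ref{prop:region}}

\begin{proof}
Consider first a single stage. For fixed $s$, the kernel mean is an increasing bijection from $\theta\in\mathbb R$ onto $(0,1)$. We can therefore write the kernel value of $\nu$ as $\mathcal I(\mu)$. Because $\varphi''=\varphi'(1-2\varphi)$,
\[
\mathcal I'(\mu)=\frac{\E\varphi''(\psi)}{\E\varphi'(\psi)}=1-2\,\E^\circ\varphi(\psi),
\]
where $\E^\circ$ refers to the density proportional to $\varphi'(x)e^{\theta x/s-x^2/(2s)}$. The derivative of $\E^\circ\varphi(\psi)$ in $\theta$ is $\mathrm{Cov}^\circ(\varphi(\psi),\psi)/s>0$. Hence $\mathcal I$ is strictly concave.

For a mixture with mean $\mu$, Jensen's inequality gives $0<\nu\le\mathcal I(\mu)$, with equality only for a point mass. By (\ref{eq:defs}), this says that $\rho^*(\mu,s)\le\rho<1$.

Conversely, for $\eta\in[0,1)$, mix the kernels with means $(1-\eta)\mu$ and $\mu+\eta(1-\mu)$, using weights $1-\mu$ and $\mu$. The mixture has mean $\mu$, and its value of $\nu$ is continuous in $\eta$. This value is $\mathcal I(\mu)$ at $\eta=0$, and it tends to $0$ as $\eta\to1$ because $\mathcal I(x)\le x(1-x)$. So every $\rho\in[\rho^*(\mu,s),1)$ occurs.

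Now condition on two implants reaching stage $j$. Given the latent variables, this event has probability $\prod_{k<j}\{1-\varphi(\psi_k)\}^2$, which is positive and does not involve $Z_j$. Conditionally on the event, $Z_j$ is thus still standard normal and independent of $\theta_j$, and the law of $\theta_j$ is equivalent to its marginal under $G$. The single-stage result gives the stated inequalities and the equality case. If $G$ is a product measure, the conditioning leaves the law of $\theta_j$ unchanged. Products of the two-point mixtures above therefore attain every point of the set.

For the last claim, let $s<s'$. The law $N(\theta,s')$ is a nondegenerate location mixture of normal laws with variance $s$, so $\rho^*(\mu,s')>\rho^*(\mu,s)$. The function $\rho^*(\mu,\cdot)$ is continuous by the implicit function theorem. By (\ref{eq:sandwich}), its limits at $0$ and $\infty$ are $0$ and $1$. There is thus a unique $\bar\sigma^2$ with $\rho^*(\mu_j,\bar\sigma^2)=\rho_j$, and the compatible values are those in $(0,\bar\sigma^2]$. Proposition~\ref{prop:main}(iii), applied to the kernel with variance $\bar\sigma^2$, gives $1+\bar\sigma^2<\Omega<e^{\bar\sigma^2}$.
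\end{proof}

\subsection{Proof of Proposition~\ref{prop:cat}}

\begin{proof}
We have $1-\varphi(x)=\varphi(-x)$, and the class of models is invariant under sign changes of $(\theta_k,Z_k)$. We may therefore assume that $P_j=P=\prod_{k\le J}\varphi(\psi_k)$.

Put $g_k=\E[P\{1-\varphi(\psi_k)\}]>0$. Gaussian integration by parts gives $\E(Z_kP)=\sigma_kg_k$. Since $1-P\le\sum_k\{1-\varphi(\psi_k)\}$, we have $\nu=\E\{P(1-P)\}\le\sum_kg_k$. The $Z_k$ are orthonormal with mean zero, so the Bessel and Cauchy--Schwarz inequalities give
\[
\Var P>\sum_ks_kg_k^2\ge H_j\Big(\sum_kg_k\Big)^2\ge H_j\nu^2.
\]
The first inequality is strict because the bounded variable $P$ cannot be a nonconstant affine function of the $Z_k$. By (\ref{eq:defs}), $O_j>1+H_j$, and (\ref{eq:h}) gives the bound on the correlation.

Next, let $A_2$, $A_1$ and $A_0$ be the conditional expectations of $P^2$, $P(1-P)$ and $(1-P)^2$ given $(\theta_k)_k$. Let $c$ be the infimum of $O_j$ over point masses, so that $A_2A_0\ge cA_1^2$ everywhere. Then
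\begin{equation}\label{eq:CS}
\int A_2\,dG\int A_0\,dG\ge\Big(\int\sqrt{A_2A_0}\,dG\Big)^2\ge c\Big(\int A_1\,dG\Big)^2.
\end{equation}
Hence $O_j\ge c$ for every $G$, and $O_j^*=c$.

Two families of point masses give the upper bounds. For the first, choose $l\le J$ with the smallest variance, set $\theta_l=0$, and let the other $\theta_k\to\infty$. Then $O_j$ tends to the value of $\Omega_0$ at variance $s_l$. By Proposition~\ref{prop:main}(ii), $O_j^*-1\le\pi s_l/2\le\pi JH_j/2$.

For the second, put $w_k=1/(e^{s_k}-1)$ and $\theta_k=s_k/2-\log(\delta w_k)$, and let $\delta\to0$. Then
\[
\frac{1-P}{\delta}\ \to\ \sum_kw_ke^{-\sigma_kZ_k-s_k/2}.
\]
The limit dominates the left side, so the convergence holds in $L^2$. Thus $\nu/\delta\to\sum_kw_k$, and $\delta^{-2}\Var P\to\sum_kw_k^2(e^{s_k}-1)=\sum_kw_k$. Since $(e^x-1)/x$ is increasing,
\[
O_j^*-1\le\Big(\sum_kw_k\Big)^{-1}\le\frac{e^v-1}{v}\,H_j.\qedhere
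\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}

\begin{proof}
Lemma~\ref{lem:local} gives the monotonicity and the range, with $\sqrt{\Omega_m^*}=\exp\{K_m(1)-K_m(0)\}$. The bound for mixtures is (\ref{eq:CS}) with $(A_2,A_1,A_0)=(S_{m,k+1},S_{m,k},S_{m,k-1})$. The counts before stage $j$ have a likelihood that does not involve $Z_j$. Given those counts, the count at stage $j$ is therefore an LNB mixture over $\theta_j$ with variance $\sigma_j^2$.

It remains to bound $w=\sqrt{\Omega_m^*}$. Let $X$ have density proportional to $e^{-V}$, where $V=V_{m-2}$. Put $U=\tanh(X/2)$ and $r=\E U^2$. We have $\sech^2(X/2)=1-U^2$ and $\cosh X\,\sech^2(X/2)=1+U^2$, so by symmetry
\[
w=\frac{\int\cosh x\;e^{-V_m(x)}\,dx}{\int e^{-V_m(x)}\,dx}=\frac{1+r}{1-r}.
\]
Integration by parts gives
\[
\E\{UV'(X)\}=\frac{1-r}2,\qquad \E\{V'(X)^2\}=\E V''(X)=\frac1s+\frac{(m-2)(1-r)}4.
\]
Since $U$ is bounded and $V'(X)$ is not, the Cauchy--Schwarz inequality is strict:
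\[
\frac{(1-r)^2}{4}<r\Big\{\frac1s+\frac{(m-2)(1-r)}4\Big\}.
\]
Multiply by $4s/(1-r)^2$, and use $w^2-1=4r/(1-r)^2$ and $w-1=2r/(1-r)$. The result is $w^2-1+2\gamma(w-1)>s$, that is, $(w+\gamma)^2>(1+\gamma)^2+s$. This is the stated bound.
\end{proof}

\end{document}
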